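# The Chow–Witt groups and the motive of the Hilbert scheme of points on a real surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We refine the theorem of de Cataldo and Migliorini on the Hilbert scheme of points of a surface from Chow groups and Chow motives to Chow–Witt groups and motivic spectra, with rational coefficients. The new part is the rational cohomology of the real locus of the Hilbert scheme.

## 1. Introduction

This paper determines, with rational coefficients, the Chow–Witt groups and the motivic spectrum of the Hilbert scheme $X^{[n]}$ of a nonsingular real projective surface $X$. With a twist by a tautological bundle, every surface is allowed. Without twist, we require that no component of $X(\mathbb R)$ be a Klein bottle.

De Cataldo and Migliorini [dCM2] expressed the Chow groups and the Chow motive of $X^{[n]}$ through products of symmetric products of $X$, lifting the formulas of Göttsche [Gö] and Göttsche–Soergel [GS]. Their theorem holds over any field. Over $\mathbb R$, however, the Chow motive is only one of the two factors of the rational motivic spectrum. The other is the rational homology of the real locus.

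Later refinements, such as [MN], [To2] and [Ne], concern Chow groups or complex points. For the real locus, the results known to us are the Euler characteristic [KR1], its quadratic analogue [PP], and statements modulo $2$, for $n=2$ [KR2] or for certain maximal surfaces [Fu]. We know of no earlier computation of the rational Betti numbers of $X^{[n]}(\mathbb R)$ for general $n$.

The answer depends on the twist. With a tautological twist, the direct image under the real Hilbert–Chow map is semisimple, and the cohomology is a Fock space. Without twist, the direct image is not semisimple once $n\ge2$ and $X(\mathbb R)\neq\emptyset$. The cohomology is then that of an explicit finite complex built from $H^*(X(\mathbb R))$ and $H^*(X(\mathbb C))$. For Klein bottles, and for twists by line bundles induced from $X$ on the symmetric product, we obtain only a spectral sequence with explicit first page.

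The main tool is an induction on factorizable perverse sheaves, in the spirit of [BFS]. Euler characteristics determine the simple constituents, and the vanishing of the square of the connecting morphism determines the extensions. The resulting differential has the form of a semi-infinite differential [FGZ]. To show that it computes the cohomology, we give the topological surface $X(\mathbb R)$ an auxiliary algebraic model and use Galois weights. Weights were used in this way for configuration spaces in [Kr] and [To1], following [De].

The paper is organized as follows. §2 introduces the real symmetric products and the sheaves on them. §3 recalls what we need about Chow–Witt groups and motives. §4 defines the differential. The direct images are determined in Propositions 5.1.1 and 5.2.1, and Proposition 5.3.3 is the weight argument. The main result is Theorem 5.4.2. §6 gives its motivic form and the generating functions.

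## 2. Some special spaces and sheaves

### 2.1. The real Hilbert–Chow map

Let $X$ be a nonsingular, geometrically connected, quasi-projective surface over $\mathbb R$. Coefficients are rational unless stated otherwise. Put $T=X(\mathbb C)$ and $S=X(\mathbb R)$, with conjugation $\sigma$ and inclusion $i:S\to T$. Let $o$ be the orientation sheaf of $S$ and $e\in H^2(S,o)$ its Euler class. The normal bundle of $S$ is $\sqrt{-1}\,TS$, and $i^*i_*\alpha=-e\alpha$.

A line bundle $L$ on a real variety has an orientation local system $\mathbb Q(L)$ on the real locus. For $L$ on $X$, let $L_n$ be the descent of $L^{\boxtimes n}$ to $X^{(n)}$, or its pull-back to $X^{[n]}$. Then $\det L^{[n]}=L_n\otimes\det\mathcal O^{[n]}$.

Let $\Sigma_n=X^{(n)}(\mathbb R)$ be the space of $\sigma$-invariant effective cycles of length $n$ on $T$, and put $\Sigma=\coprod\Sigma_n$. We write $\Sigma(N)$ for the same construction on any space $N$ with an involution. Let $\pi:X^{[n]}(\mathbb R)\to\Sigma_n$ be the Hilbert–Chow map, and put
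$$K_n=R\pi_*\mathbb Q\big((\det\mathcal O^{[n]})^{\epsilon}\big).$$
We call $\epsilon=1$ the *odd case* and $\epsilon=0$ the *even case*. These complexes are natural under $\sigma$-equivariant biholomorphisms between open subsets of surfaces.

The punctual Hilbert scheme $H_m$ is irreducible of dimension $m-1$ [Br]. It is paved over $\mathbb R$ by affine spaces of dimensions $m-l(\nu)$, one for each partition $\nu$ of $m$ [ES]. Therefore
$$\sum_m\chi_{\rm top}(H_m(\mathbb R))\,t^m=\prod_{k\ge1}\big(1+(-t)^k\big)^{-1}=\prod_{m\text{ odd}}(1+t^m).\tag{1}$$
The open cell consists of the ideals $(x^m,\ y-c_1x-\dots-c_{m-1}x^{m-1})$. Its compactly supported cohomology surjects onto $H^{m-1}(H_m(\mathbb R))$, for any rank one coefficients. So this group has rank at most one.

Stratify $\Sigma_n$ by the multiplicities of the real points and of the conjugate pairs. The *size* $s$ of a stratum is the number of points of $T$ in the support of its cycles. The stratum has dimension $2s$, and the fibres of $\pi$ over it have dimension $n-s$. Since all strata have even dimension, the middle perversity is defined [BBD, 2.1].

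We call a complex $E$ on $\Sigma_n$ *perverse* if $E[n]$ is perverse in the usual sense. The dimension count and duality on the manifold $X^{[n]}(\mathbb R)$ show that $K_n$ is perverse.

On pairs of disjoint cycles, addition $\Sigma_m\times\Sigma_{m'}\to\Sigma_{m+m'}$ is a local homeomorphism, and it pulls $K_{m+m'}$ back to $K_m\boxtimes K_{m'}$. These *factorization* isomorphisms are associative, and commutative up to $(-1)^{\epsilon mm'}$.

### 2.2. The generators

Addition is a finite map, so the convolution $E\star E'=\mathrm{add}_*(E\boxtimes E')$ is exact on perverse sheaves. We give it the Koszul symmetry multiplied by $(-1)^{\epsilon mm'}$, and $\operatorname{Sym}$ refers to this symmetry.

Define $\iota_m:S\to\Sigma_m$ by $x\mapsto mx$, and call its image the *diagonal*. Define $\kappa_k:T\to\Sigma_{2k}$ by $z\mapsto k(z+\sigma z)$. A superscript sign denotes an eigenspace of $\sigma$.

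In the odd case the *generators* are
$$a_m=\iota_{m*}\mathbb Q[1-m]\quad(m\text{ odd}),\qquad b_k=(\kappa_{k*}\mathbb Q)^-[2-2k]\quad(k\ge1).$$
In the even case they are
$$a_m=\iota_{m*}o^{(m-1)/2}[1-m]\quad(m\text{ odd}),\qquad b_k=(\kappa_{k*}\mathbb Q)^{(-1)^{k-1}}[2-2k]\quad(k\ge1),$$
$$\eta_k=\iota_{2k*}o[1-2k],\qquad \xi_k=\iota_{2k*}\mathbb Q[1-2k]\qquad(k\text{ odd}).$$

Let $\mathcal S$ be the symmetric algebra on the generators. It has factorization isomorphisms, like $K$. The *level* of a monomial is the number of factors $\xi$ minus the number of factors $\eta$, and $\mathcal S^g$ denotes the part of level $g$.

Each monomial is a summand of the direct image of a rank one local system under a finite map from $S^l\times T^{l'}$. Hence it is a semisimple intersection complex on a stratum of size $l+2l'$. On $\Sigma_n$ this size is congruent to $n+g$ modulo $2$.

**Lemma 2.2.1.** *Let $P$ be a monomial of length $m$ and size $s\ge2$. Let $\delta=\iota_{m*}\Lambda[1-m]$, with $\Lambda$ a local system. If $s\ge3$, then $\operatorname{Ext}^1(P,\delta)=\operatorname{Ext}^1(\delta,P)=0$. If $s=2$, the classes in these groups are the composites of a homomorphism of local systems with restriction to the diagonal, respectively with the Gysin map.*

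*Proof.* The complex $\iota_m^*P$ is a local system $\Lambda'$ placed in degree $m-s$. Hence $\operatorname{Ext}^1(P,\delta)=\operatorname{Ext}^{2-s}(\Lambda',\Lambda)$. The other statement is dual. ∎

### 2.3. Away from the diagonal

Near a cycle without real points, $\pi$ is a complex Hilbert–Chow map. Its decomposition theorem ([GS], [dCM1]) gives there a canonical isomorphism $K\cong\mathcal S$, compatible with factorization. The eigenspace in the definition of $b_k$ is the correct one: conjugation acts by $(-1)^{k-1}$ on the top cohomology of $H_k(\mathbb C)$, and by $(-1)^k$ on the orientation of $\mathbb C^k$. We allow ourselves to rescale each $b_k$ by a constant independent of $X$.

Let $j:U_m\to\Sigma_m$ be the complement of the diagonal.

**Lemma 2.3.1.** *Suppose that for $n<m$ we have filtrations of $K_n$ and isomorphisms $\operatorname{gr}^gK_n\cong\mathcal S_n^g$, compatible with factorization and with the isomorphism above. Then the same holds for $K_m$ over $U_m$. The constituents of $K_m$ supported on the diagonal have total rank equal to the number of generators $a,\eta,\xi$ of length $m$.*

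*Proof.* A cycle in $U_m$ either has no real point, or is a sum of two disjoint shorter invariant cycles. Subobjects and morphisms of perverse sheaves glue, which gives the first assertion. The constituents of $K_m$ and $\mathcal S_m$ that meet $U_m$ therefore agree.

The Euler characteristics of the stalks of $\mathcal S$ at the cycles $nx$, with $x\in S$, have generating function $\prod_{m\text{ odd}}(1+t^m)$ in the odd case. In the even case the function is
$$\prod_{k\text{ odd}}\frac{(1-t^{2k})^2}{(1-t^k)(1-t^{2k})}.$$
Both equal (1). All constituents on the diagonal lie in degree $m-1$, so the second assertion follows. ∎

## 3. Review of Chow–Witt groups and motives

Let $Z$ be smooth over $\mathbb R$. Write $A^p(Z)$ and $\widetilde A^p(Z,L)$ for its rational Chow and twisted Chow–Witt groups. Morel's splitting of Milnor–Witt $K$-theory [Mo] and the real cycle class isomorphism ([Ja], [HWXZ]) give
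$$\widetilde A^p(Z,L)\cong A^p(Z)\oplus H^p(Z(\mathbb R),\mathbb Q(L)).\tag{2}$$

Correspondingly, the rational motivic stable homotopy category is a product
$$SH(\mathbb R)_{\mathbb Q}\simeq DM(\mathbb R,\mathbb Q)\times D(\mathbb Q)$$
([CD, 16.2], [Ba]). The spectrum $\widetilde M(Z)$ of $Z$ has as its components the motive $M(Z)$ and the singular chain complex of $Z(\mathbb R)$. For the Thom spectrum $\operatorname{Th}(E)$ of a bundle of rank $r$, the components are $M(Z)(r)[2r]$ and the chains with coefficients in $\mathbb Q(\det E)$, shifted by $r$. We write $\mathbf 1^-$ for the unit of the second factor.

For a partition $\nu=1^{r_1}2^{r_2}\cdots$, put $X^{(\nu)}=\prod X^{(r_i)}$. By [dCM2, §§5.4 and 6.2],
$$A^p(X^{[n]})\cong\bigoplus_{\nu\vdash n}A^{p-n+l(\nu)}(X^{(\nu)}),\tag{3}$$
and, for $X$ projective,
$$M(X^{[n]})\cong\bigoplus_{\nu\vdash n}M(X^{(\nu)})(n-l(\nu))[2n-2l(\nu)].\tag{4}$$

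## 4. Correspondences

### 4.1. The Fock spaces and the operator $d$

Tensoring $\mathcal S_n$ with $\mathbb Q(L_n)$ twists each $a_m$ by $\mathbb Q(L)$ and does not change the other generators. By the Künneth formula, the total cohomology of the resulting sheaves is, in the odd case,
$$\mathbb F^{\rm odd}(L)=\bigwedge\Big(\bigoplus_{m\text{ odd}}H^*(S,\mathbb Q(L))[1-m]\Big)\otimes\operatorname{Sym}\Big(\bigoplus_{k\ge1}H^*(T)^-[2-2k]\Big).$$
Here exterior and symmetric algebras have their usual graded meaning, and the summands have lengths $m$ and $2k$.

In the even case it is the free graded-commutative algebra $\mathbb F(L)$ on the following generators, each linear in its argument.

| generator | argument in | length | degree |
|---|---|---|---|
| $a_m(\alpha)$, $m$ odd | $H^*(S,o^{(m-1)/2}\otimes\mathbb Q(L))$ | $m$ | $m-1+\deg\alpha$ |
| $b_k(\gamma)$, $k\ge1$ | $H^*(T)^{(-1)^{k-1}}$ | $2k$ | $2k-2+\deg\gamma$ |
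| $\eta_k(\alpha)$, $k$ odd | $H^*(S,o)$ | $2k$ | $2k-1+\deg\alpha$ |
| $\xi_k(\alpha)$, $k$ odd | $H^*(S)$ | $2k$ | $2k-1+\deg\alpha$ |

A subscript $n$ denotes the part of length $n$, which is finite-dimensional. We write $\mathbb F$ for $\mathbb F(\mathcal O)$.

Put $\chi(m)=(-1)^{(m-1)/2}$. With all indices odd and positive, set
$$J_k=\sum_ma_{m+2k}\partial_{a_m}-\frac12\sum_{m+m'=2k}\chi(m)a_ma_{m'}+b_k,$$
$$J_{-k}=\sum_ma_m\partial_{a_{m+2k}}+\frac12\sum_{m+m'=2k}\chi(m)\partial_{a_m}\partial_{a_{m'}}-\frac k2\,\partial_{b_k},$$
$$d=\sum_k\big(J_k\,\partial_{\eta_k}+\xi_k\,J_{-k}\big).$$

Let $\Delta:S\to S\times S$ be the diagonal map. Each term of $d$ merges two generators, splits one, turns $\eta_k$ into $b_k$, or turns $b_k$ into $\xi_k$. We let it act on the symbols as written, and on the arguments by $\Delta^*$, $\Delta_*$, $i_*$ or $i^*$ respectively. For example,
$$d\eta_k(\alpha)=b_k(i_*\alpha)-\tfrac12\sum_{m+m'=2k}\chi(m)\,a_ma_{m'}(\Delta_*\alpha).$$
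The same restriction and Gysin maps define morphisms $d:\mathcal S^g\to\mathcal S^{g+1}[1]$, compatible with factorization.

Our test surface is the *ellipsoid*, the real quadric with $S=S^2$.

**Lemma 4.1.1.** *For the ellipsoid, $d^2=0$ on $\mathbb F$.*

*Proof.* By Poincaré duality, the coefficients of the $\partial_\eta$ and the $\xi$ in $d$ are operators $J_{\pm k}(\alpha)$, with $\alpha\in H^*(S)$. We must show that they commute.

For $m>0$, let $a_{-m}(\alpha)$ be $\chi(m)$ times the derivation $a_m(\beta)\mapsto\int\alpha\beta$. The definitions give
$$[J_k(\alpha),a_m(\beta)]=a_{m+2k}(\alpha\beta)$$
for all odd integers $k,m$. So the commutator of two $J$'s commutes with all the $a_m(\beta)$. It involves no $b$, and is therefore a scalar. For reasons of length it vanishes unless the indices are opposite. In that case, evaluation on $1$ gives
$$[J_{-k}(\alpha),J_k(\beta)]=-\frac k2\int\alpha\beta e-\frac k2\int\alpha\cdot i^*i_*\beta=0.\qquad∎$$

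For every other surface, $d^2=0$ will follow from Proposition 5.2.1.

### 4.2. The linking map

Let $X$ be projective. Let $N$ be a $\sigma$-stable tubular neighbourhood of $S$, identified with $TS$ so that $\sigma=-1$.

Let $\alpha\in H^p(S,o)$ satisfy $i_*\alpha=0$. Then $e\alpha=0$, so the image of $\alpha$ under the Thom isomorphism lifts from $H_c^{p+2}(N)$ to $H_c^{p+2}(N\setminus S)$. We choose the lift on each component of $S$ separately:

- Over a torus, use a translation-invariant framing and the Künneth formula.
- Over any other component, the lift is unique if $p>0$. If $p=0$, then $\alpha$ vanishes there, and we take the zero lift.

The image of the lift in $H_c^{p+2}(T\setminus S)$ comes from $H^{p+1}(S)$. This defines the *linking map* $\ker i_*\to\operatorname{coker}i^*$.

Choose a linear map $\mathrm{lk}:H^*(S,o)\to H^{*+1}(S)$ inducing it. Put
$$D=d+h,$$
where $h$ is the odd derivation of $\mathbb F$ that sends $\eta_k(\alpha)$ to $\frac k2\xi_k(\mathrm{lk}\,\alpha)$ and kills the other generators.

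**Lemma 4.2.1.** *Up to isomorphism, $(\mathbb F,D)$ does not depend on the choice of $\mathrm{lk}$, even if a different choice is made for each $k$. If the torus components of $S$ are linearly independent in $H_2(T)$, one may take $D=d$.*

*Proof.* Two choices differ by a map $h_1i_*+i^*h_2$. Conjugate $D$ by the linear substitutions of the forms $b\mapsto b+\xi$ and $\eta\mapsto\eta+b$ given by suitable multiples of $h_1$ and $h_2$. This changes the term $h$ by the required amount and fixes the other terms.

Under the last hypothesis $i_*$ is injective on $H^0$. Dually, $i^*$ is surjective on $H^2$. So the linking map is zero. ∎

## 5. The Chow–Witt groups of $X^{[n]}$

### 5.1. The direct image in the odd case

**Proposition 5.1.1.** *In the odd case, $K_n\cong\mathcal S_n$ for all $n$.*

*Proof.* We use induction and Lemma 2.3.1, with trivial filtrations. If $m$ is even, $K_m$ has no constituent on the diagonal, so $K_m=j_{!*}j^*K_m\cong\mathcal S_m$.

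If $m$ is odd, the part $\delta$ on the diagonal has rank one. Every other constituent has odd size at least $3$. By Lemma 2.2.1, $K_m=j_{!*}j^*K_m\oplus\delta$.

The local system underlying $\delta$ has fibre $H^{m-1}(H_m(\mathbb R),\mathbb Q(\det\mathcal O^{[m]}))$. Changes of local coordinates act on this group through their orientation character. The reflection $y\mapsto-y$ preserves the orientation of the open cell, because $m-1$ is even. It also fixes the frame $1,x,\dots,x^{m-1}$ of $\mathcal O^{[m]}$. Thus the local system is trivial, and $\delta=a_m$. ∎

### 5.2. The direct image in the even case

**Proposition 5.2.1.** *In the even case, $K$ has a decreasing filtration $F$ by perverse subsheaves, with isomorphisms $\operatorname{gr}^gK\cong\mathcal S^g$, all compatible with factorization. The connecting morphisms $\operatorname{gr}^g\to\operatorname{gr}^{g+1}[1]$ are given by $d$. If $m>1$ and $m\not\equiv2\pmod4$, then $K_m=j_{!*}j^*K_m$.*

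*Proof.* We construct these data by induction on $m$, naturally under equivariant local biholomorphisms. The cases $m\le1$ are clear. Lemma 2.3.1 gives the filtration over $U_m$.

We first dispose of the components of the connecting morphism that involve no constituent on the diagonal. They agree with $d$ locally on $U_m$. They therefore agree on all of $U_m$, since $\mathcal Hom(\mathcal S^g,\mathcal S^{g+1})=0$ by the parity of sizes. Finally, restriction to $U_m$ is injective on $\operatorname{Ext}^1$ between intermediate extensions.

What remains is local along the diagonal, and our construction will be canonical. So we may assume that $X$ is the ellipsoid. Then $X^{[m]}(\mathbb R)$ is orientable, and $K_m$ is self-dual up to shift.

Extend the filtration across the diagonal in any way. Each layer is semisimple over $U_m$. So it consists of an intermediate extension, together with a subobject and a quotient supported on the diagonal. By changing the extension of the filtration, we can move such a subobject from layer $g$ to layer $g+1$, and such a quotient to layer $g-1$.

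Write $d'$ for the connecting morphism of the extended filtration. It always satisfies $d'^2=0$.

*Case 1: $m\equiv0\pmod 4$.* There is no constituent on the diagonal, and nothing remains to be proved.

*Case 2: $m$ odd.* There is one constituent $\delta$ on the diagonal. The monomials of size two are $\eta_ka_{m-2k}$ and $\xi_ka_{m-2k}$, of levels $-1$ and $1$. By Lemma 2.2.1, $\delta$ is a direct summand of its layer $g$ unless $g=\pm1$. We can move it so that $g=0$ or $|g|\ge2$.

In both situations all layers are semisimple. The components $\eta_ka_{m-2k}\to\delta$ and $\delta\to\xi_la_{m-2l}$ of $d'$ are multiples $u_k$ and $v_l$ of the corresponding components of $d$. These multiples are zero if $|g|\ge2$. By Lemma 4.1.1,
$$0=(d'^2-d^2)\big(\eta_k(1)a_{m-2k}(1)\big)=\sum_l(u_kv_l-1)\,\xi_la_{m-2l}(\Delta_*1).$$
Hence $g=0$ and $u_kv_l=1$ for all $k,l$. Identify $\delta$ with $a_m$ by requiring $u_1=1$. Then $d'=d$.

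In particular, $\delta$ is neither a subobject nor a quotient of $K_m$. The filtration is canonical: $F^g$ is the smallest extension of its restriction for $g\ge1$, and the largest for $g\le0$.

*Case 3: $m=2k$ with $k$ odd.* There are two constituents on the diagonal. The monomials of size two are $a_pa_{m-p}$ and $b_k$, all of level zero. So a part supported on the diagonal splits off from any layer other than layer $0$.

Move both constituents to layer $0$. There they form a subobject and a quotient. Moving these outwards shows that they are a subobject and a quotient of $K_m$. The largest quotient of $K_m$ supported on the diagonal has fibre $H^{m-1}(H_m(\mathbb R))$, of rank at most one. By duality, the largest such subobject also has rank at most one. Both ranks are therefore one.

Call the subobject $\xi_k$ and put it in layer $1$. Call the quotient $\eta_k$ and put it in layer $-1$. All layers are now semisimple. The filtration is again canonical: $F^g$ is the smallest extension for $g\ge2$, the smallest extension plus $\xi_k$ for $g=0,1$, and the largest extension for $g<0$.

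The components
$$\eta_k\to a_pa_{m-p},\qquad \eta_k\to b_k,\qquad a_pa_{m-p}\to\xi_k,\qquad b_k\to\xi_k$$
of $d'$ are multiples $u_p,u,v_p,v$ of those of $d$, where $u_p=u_{m-p}$ and $v_p=v_{m-p}$.

The component of $d'^2\eta_k(1)$ on $\xi_1a_pa_{m-2-p}$ is $\chi(p)(u_p-u_{p+2})$ times the class of the small diagonal of $S\times S\times S$. So all the $u_p$ have the same value $u'$. Dually, all the $v_p$ have the same value $v'$. The component of $d'^2\eta_k(1)$ on $\xi_k$ is $\frac k2(uv-u'v')\,\xi_k(e)$. Hence
$$uv=u'v'.$$

We have $(u,u')\ne(0,0)$, for otherwise $\eta_k$ would give a second subobject supported on the diagonal. Likewise $(v,v')\ne(0,0)$.

Over $U_m$, the support of $b_k$ is disjoint from that of every monomial of nonzero level. Thus $\eta_k$ and $\xi_k$ are the only such monomials having extensions with $b_k$. It follows that $v=0$ exactly when $b_k$ is a subobject of $K_m$, and $u=0$ exactly when it is a quotient. By self-duality these two conditions are equivalent. If they held, then $u'v'=0$, contrary to the preceding paragraph.

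So $u,v,u',v'$ are all nonzero. Normalize $\eta_k$ and $\xi_k$ by $u'=v'=1$, and rescale $b_k$ so that $u=1$. Then $v=1$, and $d'=d$.

On a general surface, the normalizations $u_1=1$ and $u'=v'=1$ identify the local systems on the diagonal with $o^{(m-1)/2}$, $o$ and $\mathbb Q$, as required. ∎

**Corollary 5.2.2.** *For every $X$ and $L$, there is a spectral sequence with first page $(\mathbb F(L)_n,d)$ converging to $H^*(X^{[n]}(\mathbb R),\mathbb Q(L_n))$. If $S\ne\emptyset$ and $n\ge2$, then $R\pi_*\mathbb Q$ is not semisimple.*

*Proof.* Tensor the filtration with $\mathbb Q(L_n)$. For the last assertion, note that $d$ is nonzero on the sheaf $\eta_1a_1^{n-2}$. ∎

### 5.3. A formality statement

In this subsection $X$ is projective and we are in the even case. Algebras, modules and tensor products are taken in derived $\infty$-categories. For perverse sheaves these structures are the ordinary ones.

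Let $b_k^\circ=j_!j^*b_k$, which is perverse. For $k$ even it equals $b_k$. For $k$ odd, Case 3 shows that the natural map $b_k^\circ\to K_{2k}$ is injective, and that its image has constituents $b_k$ and $\xi_k$. We give $b_k^\circ$ the induced filtration.

**Lemma 5.3.1.** *$K$ is a filtered module over $\operatorname{Sym}(\bigoplus b_k^\circ)$, compatibly with factorization. The induced action on $\operatorname{gr}K=\mathcal S$ is multiplication.*

*Proof.* We construct $b_k^\circ\star K_{m-2k}\to K_m$ by induction on $m$. Over cycles without real points it is multiplication. Over the rest of $U_m$ it is given by factorization. The source has zero stalks on the diagonal, so the map extends uniquely. The module identities follow from the same uniqueness.

The assertions about filtrations are clear for $m=2k$. For $m>2k$ the source has no constituent on the diagonal, so they can be checked over $U_m$. ∎

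With $N$ as in §4.2, define filtered complexes
$$V=\bigoplus_kR\Gamma_c(\Sigma,b_k^\circ),\qquad V_N=\bigoplus_kR\Gamma_c(\Sigma(N),b_k^\circ),\qquad W_N=R\Gamma_c(\Sigma(N),K).$$
By the Künneth formula, $W_N$ is a module over $\operatorname{Sym}V_N$.

**Lemma 5.3.2.** $R\Gamma_c(\Sigma,K)\simeq\operatorname{Sym}V\otimes_{\operatorname{Sym}V_N}W_N$.

*Proof.* Let $u:\Sigma(N)\to\Sigma$ be the inclusion, and put $B=\operatorname{Sym}(\bigoplus b_k^\circ)$. The action gives a map
$$B\otimes_{u_!u^*B}u_!u^*K\to K.$$
Taking the sum of all stalks turns convolution into tensor product. Every cycle is uniquely the sum of a cycle in $N$ and a cycle in $T\setminus N$. By factorization, the stalks of $B$ and of $K$ arise from their stalks over $\Sigma(N)$ by tensoring with the same algebra, namely the stalks of $B$ over $\Sigma(T\setminus N)$. So the map is an isomorphism. Now apply $R\Gamma_c$. ∎

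For a filtered complex $Y$, let $E_1Y$ be $H^*(\operatorname{gr}Y)$ with its connecting differential.

**Proposition 5.3.3.** *Suppose that no component of $S$ is a Klein bottle. With $\mathbb Q_\ell$-coefficients, the pair $(V_N,W_N)$, with its module structure, is equivalent to $(E_1V_N,E_1W_N)$. Over a torus, the resulting splitting of $H^*(V_N)$ is the one given by a translation-invariant framing.*

*Proof.* The complex $V_N$ is a sum over the components of $S$, and $W_N$ is a tensor product over them. So we may work with one component, which we again call $S$.

*Step 1: an algebraic model.* Write $S$ as a real blow-up $\rho:S\to C$ of a closed oriented surface at $r\ge0$ points. Make $C$ a complex projective curve, defined with these points over a number field. Let $C^\circ$ be the complement of the points.

Let $N'$ be the total space of the tangent bundle of $C$, with the involution $-1$. Then each $\Sigma_m(N')$ is an algebraic variety, and addition is algebraic.

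Choose a smooth function $\psi\ge0$ on $S$ vanishing exactly on the exceptional circles. The equivariant map $\psi\,d\rho:N\to N'$ is a diffeomorphism over $C^\circ$. It induces a map $f:\Sigma(N)\to\Sigma(N')$. The functor $Rf_!$ preserves convolution, factorization and $R\Gamma_c$. Put $K'=Rf_!K$.

On an exceptional circle, $o$ has no cohomology, and $\mathbb Q$ has the cohomology of a punctured disc. It follows that:

- $Rf_!\eta_k$, $Rf_!b_k$, and $Rf_!a_m$ for $m\equiv3\pmod4$, are $!$-extensions from the part over $C^\circ$;
- $Rf_!\xi_k$, and $Rf_!a_m$ for $m\equiv1\pmod4$, are derived $*$-extensions.

These are algebraic perverse sheaves. Hence so is $K'$, and we may regard it as an étale perverse sheaf [BBD, 6.1].

*Step 2: constancy along the diagonal.* Let $\mathcal N$ be the normal bundle of the diagonal $C^\circ\subset(N')^m$. Take nearby cycles on the deformation to $\mathcal N$, modulo the symmetric group $\mathfrak S_m$. This gives an exact specialization functor $\operatorname{Sp}$, with values in perverse sheaves on $\mathcal N/\mathfrak S_m$. It is the identity on sheaves supported on the diagonal. It commutes with Galois conjugation, and it can be computed from the underlying smooth manifolds ([Ve], [KS, 4.2 and 8.6]).

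Over the frame bundle $P$ of $C^\circ$, the bundle $\mathcal N$ is a product $P\times\mathcal N_0$. We claim:

(C) *The pull-back of $\operatorname{Sp}K'_m$ to $P\times(\mathcal N_0/\mathfrak S_m)$ comes from the second factor.*

Choose a real analytic metric on $S$ and complexify its exponential map. Each orthonormal frame then gives an equivariant holomorphic chart $(\mathbb C^2,0)\to T$, depending smoothly on the frame. Applied to configurations with $\sum\operatorname{Re}z_i=0$, these charts give a tubular neighbourhood of $S$ in $T^m$.

In every such chart, $K_m$ is the complex attached to $\mathbb A^2$, which is invariant under dilations. This proves the analogue of (C) for $K_m$. The factor $\psi$ does not affect it, since over $C^\circ$ it can be deformed to $1$ through positive functions.

*Step 3: Galois invariance.* Let $\varphi$ be a Frobenius element at a prime of good reduction not dividing $\ell$. Give $a_m,b_k,\eta_k,\xi_k$ the Tate twists $(1-m)/2$, $1-k$, $-k$, $1-k$ respectively. This defines an isomorphism $\varphi^*\operatorname{gr}K'\cong\operatorname{gr}K'$, which commutes with $d$ over $C^\circ$.

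We lift it, by induction on $m$, to a filtered isomorphism $\varphi^*K'_m\cong K'_m$ compatible with factorization. Off the diagonal, the lift is given by gluing, as in Lemma 2.3.1.

We first extend it across the diagonal copy of $C^\circ$. The case $m=1$ is clear. If $m>1$ and $m\not\equiv2\pmod4$, both sheaves are intermediate extensions, so the isomorphism extends. The extension respects the canonical filtrations. It is the prescribed map on $a_m$, when $m$ is odd, because it commutes with $d$.

Let $m=2k$ with $k$ odd. Both sheaves have the subobject $\xi_k$, the quotient $\eta_k$, and the same intermediate extension $I$ between them. By Lemma 2.2.1, their classes in $\operatorname{Ext}^1(I,\xi_k)$ and $\operatorname{Ext}^1(\eta_k,I)$ are determined by $d$, so they agree. The two sheaves therefore differ by a class
$$c\in\operatorname{Ext}^1(\eta_k,\xi_k)\cong H^1(C^\circ,\mathbb Q_\ell).$$
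In other words, one is the twist of the other by the cocycle $1+c\,\theta$, where $\theta$ is the composite $K'_m\to\eta_k\cong\xi_k\to K'_m$.

Both sheaves satisfy (C). So the local system on $P$ of homomorphisms between their specializations is constant. Hence $c(\gamma)\operatorname{Sp}(\theta)=0$ for every loop $\gamma$ in $P$. Now $\operatorname{Sp}(\theta)\ne0$, and $\pi_1(P)\to\pi_1(C^\circ)$ is onto. So $c=0$, and the isomorphism extends.

It remains to extend across the points $z=mp$, with $p\in C\setminus C^\circ$. By Step 1, $z^*$ kills every monomial of negative level, and $z^!$ kills every monomial of positive level. So for $g<g'$, removing $z$ does not change $R\operatorname{Hom}(\operatorname{gr}^g,\operatorname{gr}^{g'})$. These complexes are the graded pieces of the fibre of the map from filtered $R\operatorname{Hom}$ to graded $R\operatorname{Hom}$. Consequently, a filtered morphism defined off $z$ extends uniquely once an extension of its associated graded is given. This completes the induction.

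The isomorphism is compatible with the action of $Rf_!b_k^\circ$. Off the diagonal this holds by induction. Across $C^\circ$ it follows from the uniqueness in Lemma 5.3.1. Across $z$ it follows from the preceding paragraph, which applies equally to the source $Rf_!b_k^\circ\star K'_{m-2k}$.

*Step 4: weights.* We have shown that $\varphi$ acts on the filtered pair $(V_N,W_N)$. Decomposition into generalized eigenspaces is canonical and compatible with tensor products. So the pair is graded by Frobenius weights $w$, and it has automorphisms $t^w$ for $t\in\mathbb Q_\ell^\times$.

We need an automorphism that acts on $H^p(\operatorname{gr}^g)$ by $t^{p-g}$, with $t$ not a root of unity. If $S$ is orientable, or has an odd number of crosscaps, take $r\le1$. Then $H^p(C^\circ)$ and $H^p_c(C^\circ)$ are pure of weight $p$, and $t^w$ will do.

Otherwise $S$ has an even number $q\ge4$ of crosscaps. The action of any of our automorphisms on the first page is determined by a pair in $\mathbb Q_\ell^\times\times GL(H^1(S))$, which records its action on $\mathbb Q_\ell(-1)$ and on $H^1(S)$. The choices $r=q$ and $r=2$ give one-parameter groups with infinitesimal generators
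$$(2,\ 2\,\mathrm{id})\qquad\text{and}\qquad(2,\ \operatorname{diag}(1,\dots,1,2)).$$
Their difference is $(0,A)$, where $A$ is neither scalar nor traceless.

We may also compose $\rho$ with any diffeomorphism of $S$. Diffeomorphisms act on $H^1(S)$ through a subgroup of finite index in $GL_{q-1}(\mathbb Z)$ [GP], whose Zariski closure contains $SL_{q-1}$. So the conjugates of $A$ span $\mathfrak{gl}(H^1(S))$. Our one-parameter groups therefore generate an open subgroup of $\mathbb Q_\ell^\times\times GL(H^1(S))$. It contains $(t^2,t\,\mathrm{id})$ for all $t$ near $1$, as required.

Finally, decompose the pair into the generalized eigenspaces of this automorphism. On the summand with eigenvalue $t^w$, the complex $\operatorname{gr}^g$ has cohomology only in degree $w+g$. Such a filtered complex is canonically equivalent to its first page [Be, Appendix], compatibly with tensor products; compare [CH]. This gives the equivalence.

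For a torus, $N'=C\times\mathbb A^1$. The splitting by weights is then the Künneth splitting of $H^*_c(C\times\mathbb G_m)$. ∎

### 5.4. The isomorphisms of Chow–Witt groups

**Proposition 5.4.1.** *If $X$ is projective and no component of $S$ is a Klein bottle, then $H^*(X^{[n]}(\mathbb R))\cong H^*(\mathbb F_n,D)$.*

*Proof.* It suffices to compare dimensions, so we use $\mathbb Q_\ell$-coefficients.

The complex $E_1W_N$ is $(\mathbb F,d)$ with $H^*(T)$ replaced by $H_c^*(N)$. It is free as a graded module over $\operatorname{Sym}E_1V_N$, the subalgebra generated by the $b$'s and the $\xi$'s. Since this algebra is generated in positive length, the module is semifree.

The two-step filtered complex $V$ is equivalent to $E_1V$. The map $V_N\to V$ is then represented by a filtered chain map. This map is the identity on the $\xi_k$. For $k$ odd, it sends $b_k$ of the Thom image of $\alpha$ to
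$$b_k(i_*\alpha)+\tfrac k2\,\xi_k(h_k\alpha),$$
for some linear map $h_k$. For $k$ even, $H_c^*(N)^-=0$.

Evaluate the induced map on cohomology at $\alpha\in\ker i_*$, using the last assertion of Proposition 5.3.3. We find that $h_k$ induces the linking map. By Lemma 4.2.1, the tensor product in Lemma 5.3.2 is isomorphic to $(\mathbb F,D)$. ∎

**Theorem 5.4.2.** *Let $X$ be a nonsingular, geometrically connected, quasi-projective surface over $\mathbb R$.*

*(i) For every line bundle $L$ on $X$ and all $n,p$,*
$$\widetilde A^p(X^{[n]},\det L^{[n]})\cong\bigoplus_{\nu\vdash n}A^{p-n+l(\nu)}(X^{(\nu)})\ \oplus\ \mathbb F^{\rm odd}(L)^p_n.$$

*(ii) If $X$ is projective and no component of $X(\mathbb R)$ is a Klein bottle, then for all $n,p$,*
$$\widetilde A^p(X^{[n]})\cong\bigoplus_{\nu\vdash n}A^{p-n+l(\nu)}(X^{(\nu)})\ \oplus\ H^p(\mathbb F_n,D).$$

*In each case the last summand is the $p$-th cohomology group of $X^{[n]}(\mathbb R)$ with the corresponding coefficients.*

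*Proof.* Tensor Proposition 5.1.1 with $\mathbb Q(L_n)$ and take cohomology. This gives the last summand in (i). Proposition 5.4.1 gives the last summand in (ii). Now apply (2) and (3). ∎

**Remark 5.4.3.** Klein bottles are excluded only in Step 4 of Proposition 5.3.3, where for $q=2$ the two algebraic models coincide. We do not know whether (ii) holds for them. By Corollary 5.2.2, the inequality $\dim H^p(X^{[n]}(\mathbb R))\le\dim H^p(\mathbb F_n,d)$ holds for every surface.

## 6. The motive of $X^{[n]}$

### 6.1. The structure of the motivic spectrum

Every complex of vector spaces is the sum of its homology groups. So Theorem 5.4.2, together with (4) and the facts recalled in §3, gives the following.

**Theorem 6.1.1.** *Let $X$ be projective, and let $\mathsf M_n$ be the right side of (4). For every line bundle $L$ on $X$ there is an isomorphism in $SH(\mathbb R)_{\mathbb Q}$*
$$\operatorname{Th}(L^{[n]})\cong\mathsf M_n(n)[2n]\ \oplus\ \bigoplus_p\big(\mathbb F^{\rm odd}(L)_n^p\big)^\vee\otimes\mathbf 1^-[n+p].$$
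*If no component of $X(\mathbb R)$ is a Klein bottle, then*
$$\widetilde M(X^{[n]})\cong\mathsf M_n\ \oplus\ \bigoplus_pH^p(\mathbb F_n,D)^\vee\otimes\mathbf 1^-[p].$$

### 6.2. The generating functions

Let $\beta_p^\pm=\dim H^p(T)^\pm$, and put
$$G_k^\pm=\prod_{p=0}^4\big(1-(-1)^py^{2k-2+p}t^{2k}\big)^{(-1)^{p+1}\beta_p^\pm}.$$
With $\beta_p=\dim H^p(S,\mathbb Q(L))$, Theorem 5.4.2(i) gives a real form of Göttsche's formula:
$$\sum_{n,p}\dim H^p\big(X^{[n]}(\mathbb R),\mathbb Q(\det L^{[n]})\big)\,y^pt^n=\prod_{m\text{ odd}}\frac{(1+y^{m-1}t^m)^{\beta_0}(1+y^{m+1}t^m)^{\beta_2}}{(1-y^mt^m)^{\beta_1}}\ \prod_{k\ge1}G_k^-.$$

Without twist we obtain a product formula when the real locus is simple enough.

**Corollary 6.2.1.** *Let $X$ be projective, and let $S$ consist of $s$ spheres and $c\le1$ real projective planes. Then $\sum_{n,p}\dim H^p(X^{[n]}(\mathbb R))\,y^pt^n$ equals*
$$\prod_{k\text{ even}}G_k^-\ \prod_{k\text{ odd}}\frac{G_k^+\,\big[(1-y^{2k-2}t^{2k})(1-y^{2k+2}t^{2k})\big]^{s+c}\,(1-y^{2k}t^{2k})^{2s}}{\big[(1-y^{k-1}t^k)(1-y^{k+1}t^k)\big]^s\,(1-y^{k-\chi(k)}t^k)^c}.$$

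*Proof.* Here $D=d$, and we may assume $S\neq\emptyset$. Filter $\mathbb F$ by giving $a,b,\eta,\xi$ the weights $1,2,2,-1$. The associated graded differential is the Koszul differential of the elements $d\eta_k(\alpha)$.

Choose a component $S_0$, the projective plane if there is one. Let $\mathrm{pt}_i$ be the class of a point of the component $S_i$. Let $\alpha$ run through the unit classes of the spheres, the class $\mathrm{pt}_0$, and the differences $\mathrm{pt}_i-\mathrm{pt}_0$.

Order monomials by favouring first the $b$'s, then the variables outside $S_0$, and then the most nearly equal indices. The leading terms of the $d\eta_k(\alpha)$ are
$$b_k([S_i]),\qquad b_k([\mathrm{pt}]),\qquad a_k(\mathrm{pt}_i)^2.$$
The classes of the spheres are independent, since the spheres are disjoint and have square $-2$. So the $d\eta_k(\alpha)$ form a regular sequence, and $H^*(\mathbb F,d)$ vanishes in negative levels.

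The transpose of $d$ has the same shape, with $\eta$ and $\xi$ exchanged and the $a_m$ twisted by $o$. The same argument gives vanishing in positive levels.

Finally, $d$ preserves degree minus level. The Poincaré series is therefore the character of $\mathbb F$ for this grading, with the sign $(-1)^{\text{level}}$. That character is the stated product. ∎

For the ellipsoid, the coefficient of $t^2$ is $1+y^4$. This agrees with the fact that $X^{[2]}(\mathbb R)$ is the Grassmannian of real lines in $\mathbb P^3$. For the projective plane, the formula reads
$$\sum_{n,p}\dim H^p\big((\mathbb P^2)^{[n]}(\mathbb R)\big)\,y^pt^n=\prod_{k\ge1}\frac1{(1-y^{4k-4}t^{4k-3})(1-y^{4k}t^{4k-1})(1-y^{4k}t^{4k})}.$$
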